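\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Zero sequences by elementary means]{Zero sequences and factorization for weighted Bergman spaces by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Korhonen and R\"atty\"a extended Luecking's description of Bergman zero sequences to non-radial weights of Bekoll\'e-Bonami type and to radial doubling weights. Their proof relies on the Bekoll\'e-Bonami theorem in the first case and on a Carleson embedding theorem in the second. We give a short proof that needs neither, and uses only Jensen's formula, subharmonicity and H\"older's inequality. The argument also yields Horowitz's factorization for both classes without any assumption on the density of polynomials.
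\end{abstract}

\maketitle

\section{Introduction and main results}

Write $\Hcal(\D)$ for the analytic functions on the unit disc $\D$, and $dA$ for area measure normalized by $A(\D)=1$. By a weight we mean an integrable function $\om\ge0$ on $\D$. For $0<p<\infty$, the Bergman space $A^p_\om=\Hcal(\D)\cap L^p_\om$ carries the quasi-norm given by
$$
\|f\|_{A^p_\om}^p=\int_\D|f|^p\om\,dA.
$$
We put $v(E)=\int_Ev\,dA$ for $v\ge0$, and $M_p^p(r,f)=\frac1{2\pi}\int_0^{2\pi}|f(re^{it})|^p\,dt$. Further, $\vp_a(z)=(a-z)/(1-\overline az)$ and $\Delta(a,r)=\{z\in\D:|\vp_a(z)|<r\}$, while $D(a,t)$ is the Euclidean disc of center $a$ and radius $t$. The measure $d\tau(z)=(1-|z|^2)^{-2}dA(z)$ is M\"obius invariant, and $\tau(\Delta(a,r))=r^2/(1-r^2)$.

The sequence of zeros of $f\not\equiv0$ is denoted by $\Zcal(f)$. It is called an $A^p_\om$ zero sequence if $f\in A^p_\om$. Sequences, and inclusions between them, always take multiplicities into account.

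For the classical Bergman spaces, Horowitz~\cite{H1974} proved that subsequences of zero sequences are zero sequences, and later obtained a factorization theorem~\cite{H1977}. Weighted versions are found in \cite{HS} and \cite[Chapter~3]{PR2014}. Luecking~\cite{L1996} characterized the zero sequences by means of the functions
$$
\psi_Z(z)=\prod_{a\in Z}\overline a\vp_a(z)\,e^{1-\overline a\vp_a(z)},\qquad
W_Z(z)=\exp\left(\frac{|z|^2}2\sum_{a\in Z}\frac{(1-|a|^2)^2}{|1-\overline az|^2}\right).
$$
Here a factor of $\psi_Z$ with $a=0$, which would vanish identically, is to be read as $z$.

Korhonen and R\"atty\"a~\cite{KR} carried Luecking's theorem over to two large classes of weights. The first is $B_\infty=\bigcup_{q>1}B_q$. An almost everywhere positive weight $\om$ belongs to $B_q$ if the functions $\nu(z)=(1-|z|^2)^{2q}\om(z)$ and $\sigma=\om^{-1/(q-1)}$ satisfy
\begin{equation}\label{eq:Bq}
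\nu(S(a))\,\sigma(S(a))^{q-1}\le C\,|S(a)|^{2q},\quad a\in\D\setminus\{0\},
\end{equation}
where $S(a)=\{z:|a|<|z|<1,\ |\arg(z/a)|<(1-|a|)/2\}$ is a Carleson square and $|S(a)|\le(1-|a|)^2$ is its Euclidean area. The second class, $\DD$, consists of the radial weights for which $\widehat\om(r)=\int_r^1\om(s)\,ds$ satisfies $0<\widehat\om(r)\le C\widehat\om(\frac{1+r}2)$ for $0\le r<1$. Their characterization \cite[Theorems~1 and~5]{KR} is the following.

\begin{theo}\label{theo:zeros}
Let $0<p<\infty$ and $\om\in B_\infty\cup\DD$. For a sequence $Z$ in $\D$, these four conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $Z$ is an $A^p_\om$ zero sequence;
\item[\rm(b)] all subsequences of $Z$ are $A^p_\om$ zero sequences;
\item[\rm(c)] $\sum_{a\in Z}(1-|a|)^2<\infty$, and $FW_Z\in L^p_\om$ for some zero-free $F\in\Hcal(\D)$;
\item[\rm(d)] $\sum_{a\in Z}(1-|a|)^2<\infty$, and $FW_Z\in L^p_\om$ for some $F\in\Hcal(\D)$, $F\not\equiv0$.
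\end{itemize}
When they hold, $f\mapsto F=f/\psi_Z$ maps the functions in $A^p_\om$ that vanish on $Z$ bijectively onto $\{F\in\Hcal(\D):FW_Z\in L^p_\om\}$, and
$$
\|f\|_{A^p_\om}\le\|FW_Z\|_{L^p_\om}\le C(Z,p,\om)\|f\|_{A^p_\om}.
$$
\end{theo}

Our purpose is to give a simpler proof of this theorem. As in \cite{L1996} and \cite{KR}, the main point is that $|f|e^{U_{\Zcal(f)}}\in L^p_\om$ for $f\in A^p_\om$, where
$$
U_Z(z)=\sum_{a\in Z}\kappa(|\vp_a(z)|),\qquad
\kappa(x)=\log\frac1x-\frac{1-x^2}2=\sum_{n=2}^\infty\frac{(1-x^2)^n}{2n}.
$$
In those papers a power of $|f|e^{U_{\Zcal(f)}}$ is majorized by the Berezin transform of $|f|^{p/q}$, and this transform then has to be estimated in $L^q_\om$. Luecking uses Schur's test. In \cite{KR}, the only proof for $B_\infty$ and $\DD$ known to us, the first class is handled by the Bekoll\'e-Bonami theorem on the Bergman projection~\cite{B,BB}. The second is handled by a Schur-type argument, kernel estimates and the Carleson embedding theorem of~\cite{PR2015}.

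None of these tools is needed. Because $\log\frac1{1-r^2}$ is integrable, Jensen's formula absorbs the loss of any power of $1-r^2$. It is therefore enough to know that, for some $C>0$ and some $\beta>0$, however large,
\begin{equation}\label{eq:crude}
\int_\D|f(w)|^p\,\om(\Delta(w,r))\,d\tau(w)\le\frac{C}{(1-r^2)^\beta}\|f\|_{A^p_\om}^p,\quad 0<r<1,\ f\in A^p_\om.
\end{equation}
An estimate this crude can be read off from the definition of either class.

Several ingredients are borrowed. Integrating Jensen's formula to produce $U_Z$, the identity \eqref{eq:psi} below and the way it is used are Luecking's~\cite{L1996}. Combining Jensen's formula with the growth of integral means goes back to Horowitz~\cite{H1974}. A related device, inserting a weight under the logarithm, is used in \cite[Chapter~3]{PR2014} for weights that are essentially constant on pseudohyperbolic discs. The inequality \eqref{eq:submean} is standard; compare \cite{L1985} and~\cite{KR}. What we add is the reduction to \eqref{eq:crude} and its direct verification.

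The same argument, together with Horowitz's random splitting of zeros~\cite{H1977}, gives a factorization theorem.

\begin{theo}\label{theo:factor}
For each $\om\in B_\infty\cup\DD$ there are $C,\beta>0$, depending only on $\om$, with the following property. If $0<p,p_1,p_2<\infty$ and $\frac1p=\frac1{p_1}+\frac1{p_2}$, then every $f\in A^p_\om$ is a product $f_1f_2$ with $f_j\in A^{p_j}_\om$ and
$$
\|f\|_{A^p_\om}^p\le\|f_1\|_{A^{p_1}_\om}^p\|f_2\|_{A^{p_2}_\om}^p
=\frac p{p_1}\|f_1\|_{A^{p_1}_\om}^{p_1}+\frac p{p_2}\|f_2\|_{A^{p_2}_\om}^{p_2}
\le C(1+p)^\beta\|f\|_{A^p_\om}^p.
$$
\end{theo}

The corresponding result \cite[Theorems~4 and~5]{KR} assumes that the polynomials are dense in $A^p_\om$. It is also stated there with a constant independent of $p$. That uniformity fails already for $\om\equiv1$, as we show at the end of the paper.

Theorem~\ref{theo:zeros} is proved in Sections~\ref{sec:B} and~\ref{sec:D}, and Theorem~\ref{theo:factor} in Section~\ref{sec:F}. The constants implied by $\lesssim$ and $\asymp$ depend only on $\om$.

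\section{Zeros when $\om\in B_\infty$}\label{sec:B}

One geometric fact serves for both classes. Let $0<r<1$ and $\lambda=4/(1-r^2)$. Since $|1-\overline wz|\ge\max\{|z-w|,1-|z|,1-|w|\}$, each $z\in\Delta(w,r)$ satisfies
$$
1-r^2<\frac{(1-|z|^2)(1-|w|^2)}{|1-\overline wz|^2}\le\frac{4\min\{1-|z|,1-|w|\}}{|1-\overline wz|},
$$
and hence
\begin{equation}\label{eq:geom}
\max\{|z-w|,1-|z|,1-|w|\}<\lambda\min\{1-|z|,1-|w|\}.
\end{equation}

\begin{lem}\label{lem:B}
If $\om\in B_q$, then \eqref{eq:crude} holds for all $0<p<\infty$, with $\beta=6q$ and with $C$ independent of $p$.
\end{lem}

\begin{proof}
Letting $a\to0$ along rays in \eqref{eq:Bq} shows that $\sigma$ is integrable on every sector of opening~$1$, and so on $\D$. Fix $w\in\D$ and put $\delta=1-|w|$. For $t\ge\delta$, the set $Q=\D\cap D(w,t)$ satisfies
$$
\nu(Q)\,\sigma(Q)^{q-1}\lesssim t^{4q}.
$$
Indeed, for $t\le\frac15$ we have $Q\subset S((1-4t)w/|w|)$, and for $t>\frac15$ it suffices that $\nu$ and $\sigma$ are integrable.

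Take $t=\lambda\delta$. Then $Q$ contains $D_w=D(w,\delta/2)$. By \eqref{eq:geom} it also contains $\Delta(w,r)$, where $1-|z|^2>\delta/\lambda$. Therefore
$$
\om(\Delta(w,r))\,\sigma(D_w)^{q-1}\le(\lambda/\delta)^{2q}\,\nu(Q)\,\sigma(Q)^{q-1}\lesssim\lambda^{6q}\delta^{2q}.
$$
The subharmonicity of $|f|^{p/q}$ and H\"older's inequality give
\begin{equation}\label{eq:submean}
|f(w)|^p\le\left(\frac4{\delta^2}\int_{D_w}|f|^{p/q}\,dA\right)^q
\le\frac{4^q\sigma(D_w)^{q-1}}{\delta^{2q}}\int_{D_w}|f|^p\om\,dA.
\end{equation}
Since $D_w\subset\Delta(w,\frac12)$, the last two displays yield
$$
|f(w)|^p\,\om(\Delta(w,r))\lesssim\lambda^{6q}\int_{\Delta(w,1/2)}|f|^p\om\,dA.
$$
Now integrate against $d\tau(w)$, and use Fubini's theorem and $\tau(\Delta(z,\frac12))=\frac13$.
\end{proof}

\begin{prop}\label{prop:key}
Let $0<p<\infty$ and let $\om$ be any weight satisfying \eqref{eq:crude}. If $f\in A^p_\om$ and $f\not\equiv0$, then
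$$
\int_\D|f|^pe^{pU_{\Zcal(f)}}\om\,dA\le\beta(\beta+1)e^\beta C\,\|f\|_{A^p_\om}^p.
$$
\end{prop}

\begin{proof}
Define
$$
J(z)=\int_\D|f(\vp_z(\zeta))|^p(1-|\zeta|^2)^{\beta-1}\,dA(\zeta)
=\int_\D|f(w)|^p(1-|\vp_z(w)|^2)^{\beta+1}\,d\tau(w).
$$
Write $(1-x^2)^{\beta+1}=(\beta+1)\int_x^1(1-r^2)^\beta\,2r\,dr$ in the second integral. Then Fubini's theorem and \eqref{eq:crude} give
\begin{equation}\label{eq:J}
\begin{split}
\int_\D J\om\,dA&=(\beta+1)\int_0^1(1-r^2)^\beta\int_\D|f(w)|^p\om(\Delta(w,r))\,d\tau(w)\,2r\,dr\\
&\le(\beta+1)C\|f\|_{A^p_\om}^p.
\end{split}
\end{equation}
Integral means increase with the radius, so restricting the first integral to $|\zeta|>r$ shows that $M_p^p(r,f\circ\vp_z)\le\beta J(z)(1-r^2)^{-\beta}$. If $f(z)\ne0$, Jensen's formula for $f\circ\vp_z$ and the concavity of the logarithm therefore give
\begin{equation}\label{eq:Jensen}
p\log|f(z)|+p\sum_{a\in\Zcal(f)}\log^+\frac r{|\vp_a(z)|}\le\log(\beta J(z))+\beta\log\frac1{1-r^2}
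\end{equation}
for $0<r<1$. Integrate this against $2r\,dr$. Since
$$
\int_0^1\log^+\frac rx\;2r\,dr=\kappa(x)\quad\text{and}\quad\int_0^1\log\frac1{1-r^2}\;2r\,dr=1,
$$
we obtain $|f|^pe^{pU_{\Zcal(f)}}\le\beta e^\beta J$ off the zeros of $f$, and \eqref{eq:J} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:zeros} for $\om\in B_\infty$]
Suppose first that $\sum_{a\in Z}(1-|a|)^2<\infty$. With $u=(1-|a|^2)/(1-\overline az)$, the factor of $\psi_Z$ belonging to $a\ne0$ is $(1-u)e^u=1+O(|u|^2)$. Thus $\psi_Z\in\Hcal(\D)$ and $\Zcal(\psi_Z)=Z$. The identity
$$
2\operatorname{Re}u=(1-|a|^2)+(1-|\vp_a(z)|^2)+|z|^2|u|^2
$$
shows that the logarithm of the modulus of this factor is
$$
-\kappa(|a|)-\kappa(|\vp_a(z)|)+\tfrac12|z|^2|u|^2.
$$
For $a=0$ the same holds with $\frac12$ in place of $\kappa(|a|)$. As $\kappa(x)=O((1-x)^2)$ near $1$, summation gives a constant $0<c_Z\le1$ such that
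\begin{equation}\label{eq:psi}
|\psi_Z|=c_Ze^{-U_Z}W_Z\le W_Z.
\end{equation}

Next let $f\in A^p_\om$, $f\not\equiv0$, and put $Y=\Zcal(f)$. By Lemma~\ref{lem:B} and Proposition~\ref{prop:key}, $U_Y(z)<\infty$ for some $z$. Since $\kappa(x)\ge\frac14(1-x^2)^2$ and $1-|\vp_a(z)|^2\ge\frac14(1-|z|)(1-|a|)$, it follows that $\sum_{a\in Y}(1-|a|)^2<\infty$. For any $Z\subset Y$, the function $F=f/\psi_Z$ is analytic, and \eqref{eq:psi} gives
$$
|f|\le|F|W_Z\le c_Z^{-1}|f|e^{U_Y}\quad\text{on }\D\setminus Y.
$$
Proposition~\ref{prop:key} now yields the norm estimates in the theorem. The choice $Z=Y$ proves (a)$\Rightarrow$(c). The map $f\mapsto f/\psi_Z$ is onto because $FW_Z\in L^p_\om$ implies $F\psi_Z\in A^p_\om$, by \eqref{eq:psi}.

As (c)$\Rightarrow$(d) and (b)$\Rightarrow$(a) are trivial, only (d)$\Rightarrow$(b) remains. If $F$ is as in (d), then $Y=\Zcal(F\psi_Z)$ is an $A^p_\om$ zero sequence containing $Z$. By (a)$\Rightarrow$(c) there is a zero-free $G\in\Hcal(\D)$ with $GW_Y\in L^p_\om$. For each $Z'\subset Z$ we have $|G\psi_{Z'}|\le|G|W_{Z'}\le|G|W_Y$. Hence $G\psi_{Z'}\in A^p_\om$, and its zero sequence is exactly $Z'$.
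\end{proof}

\section{Zeros when $\om\in\DD$}\label{sec:D}

The class $B_\infty$ entered the preceding proof only through Lemma~\ref{lem:B}. The following lemma therefore completes the proof of Theorem~\ref{theo:zeros}.

\begin{lem}\label{lem:D}
If $\om\in\DD$, then \eqref{eq:crude} holds for all $0<p<\infty$, with $C$ and $\beta$ independent of $p$.
\end{lem}

\begin{proof}
For $x>0$, let $E_x=\{z\in\D:1-|z|<x\}$. If $x\le1$, then
$$
\widehat\om(1-x/2)\le\om(E_x)\le2\widehat\om(1-x),
$$
and $\om(E_x)$ is constant for $x\ge1$. Hence there is $K>1$ with $\om(E_{2x})\le K\om(E_x)$ for all $x>0$. By iteration, $\om(E_{\lambda x})\le K\lambda^{\log_2K}\om(E_x)$ for $\lambda\ge1$.

Let $\lambda=4/(1-r^2)$ and $d\mu(w)=\om(\Delta(w,r))\,d\tau(w)$. By \eqref{eq:geom}, $\Delta(z,r)$ can meet $E_x$ only if $z\in E_{\lambda x}$. So, with $\beta=1+\log_2K$,
$$
\mu(E_x)=\int_\D\tau(\Delta(z,r)\cap E_x)\,\om(z)\,dA(z)\le\lambda\,\om(E_{\lambda x})\le K\lambda^\beta\om(E_x).
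$$
The function $m(z)=M_p^p(|z|,f)$ is continuous and nondecreasing in $|z|$, so every nonempty level set $\{m>y\}$ is some $E_x$. Since $\mu$ and $\om$ are rotation invariant,
$$
\int_\D|f|^p\,d\mu=\int_0^\infty\mu(\{m>y\})\,dy\le K\lambda^\beta\int_0^\infty\om(\{m>y\})\,dy=K\lambda^\beta\|f\|_{A^p_\om}^p.\qedhere
$$
\end{proof}

\section{Factorization}\label{sec:F}

\begin{proof}[Proof of Theorem~\ref{theo:factor}]
We may assume that $f\not\equiv0$. For $s>0$, set
$$
\kappa_s(x)=\int_0^1\log^+\frac rx\;sr^{s-1}\,dr=\log\frac1x-\frac{1-x^s}s=\int_x^1\frac{1-t^s}t\,dt,
$$
which is nonnegative and increases with $s$. Put
$$
H_s(z)=|f(z)|^p\exp\Bigl(p\sum_{a\in\Zcal(f)}\kappa_s(|\vp_a(z)|)\Bigr).
$$
For $s\ge2$, integrate \eqref{eq:Jensen} against $sr^{s-1}dr$ and use $1-r^s\le\frac s2(1-r^2)$. This gives $H_s\le\beta(es/2)^\beta J$ almost everywhere. By \eqref{eq:J} and Lemmas~\ref{lem:B} and~\ref{lem:D}, the numbers $I_j=\int_\D H_{p_j+2}\,\om\,dA$ thus satisfy
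\begin{equation}\label{eq:Ij}
0<I_j\lesssim(p_j+2)^\beta\|f\|_{A^p_\om}^p,\quad j=1,2.
\end{equation}

Let $\theta_j=p/p_j$ and $\D_n=D(0,1-2^{-n})$. On $\D_n$, write $f=e^g\prod_{a\in Y_n}\vp_a$, where $g$ is analytic and $Y_n$ is the finite sequence of zeros of $f$ in $\D_n$. Assign each term of $Y_n$, independently of the others, to $Y_{n,1}$ with probability $\theta_1$ and to $Y_{n,2}$ with probability $\theta_2=1-\theta_1$. The functions $f_{n,j}=e^{\theta_jg}\prod_{a\in Y_{n,j}}\vp_a$ have product $f$ on $\D_n$. Since $1-y\le e^{-y}$,
$$
\mathbb E|f_{n,j}|^{p_j}=|f|^p\prod_{a\in Y_n}\frac{1-\theta_j(1-|\vp_a|^{p_j})}{|\vp_a|^p}\le H_{p_j}\le H_{p_j+2}
$$
almost everywhere on $\D_n$. Hence $\sum_jI_j^{-1}\int_{\D_n}|f_{n,j}|^{p_j}\om\,dA$ has expectation at most~$2$, and we can fix an outcome for which
\begin{equation}\label{eq:outcome}
\int_{\D_n}|f_{n,j}|^{p_j}\om\,dA\le2I_j,\quad j=1,2.
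\end{equation}

On each compact subset of $\D$, the functions $f_{n,j}$ are uniformly bounded for large $n$. For $\om\in B_\infty$ this follows from \eqref{eq:submean} and \eqref{eq:outcome}. For $\om\in\DD$ and $0<\rho<1$, choose $\rho'<1$ with $\om(\{\rho<|z|<\rho'\})>0$. Then \eqref{eq:outcome} bounds $M_{p_j}(\rho,f_{n,j})$ for large $n$, and subharmonicity bounds $f_{n,j}$ on smaller discs.

By Montel's theorem and Fatou's lemma, a subsequence of $(f_{n,1},f_{n,2})$ converges to a pair $f_1,f_2\in\Hcal(\D)$ with $f=f_1f_2$ and $\|f_j\|_{A^{p_j}_\om}^{p_j}\le2I_j$. Because
$$
(p_1+2)^{\theta_1}(p_2+2)^{\theta_2}\le\theta_1(p_1+2)+\theta_2(p_2+2)=2p+2,
$$
we deduce from \eqref{eq:Ij} that
$$
\|f_1\|_{A^{p_1}_\om}^p\|f_2\|_{A^{p_2}_\om}^p\le2I_1^{\theta_1}I_2^{\theta_2}\lesssim(1+p)^\beta\|f\|_{A^p_\om}^p.
$$
Replacing $(f_1,f_2)$ by $(cf_1,f_2/c)$ with a suitable $c>0$ makes $\|f_1\|_{A^{p_1}_\om}^{p_1}=\|f_2\|_{A^{p_2}_\om}^{p_2}$, which gives the equality in the statement. The first inequality there is H\"older's.
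\end{proof}

Finally, the constant in Theorem~\ref{theo:factor} must grow with $p$. Take $\om\equiv1$, $f(z)=z$ and $p_1=p_2=2p$. Up to order, every factorization has the form $f_1=zG$, $f_2=1/G$ with $G$ zero-free. Subharmonicity gives
$$
\|f_1\|_{A^{2p}_\om}^{2p}\ge\frac{|G(0)|^{2p}}{p+1},\qquad\|f_2\|_{A^{2p}_\om}^{2p}\ge|G(0)|^{-2p}.
$$
As $\|f\|_{A^p_\om}^p=2/(p+2)$, it follows that $\|f_1\|_{A^{2p}_\om}^p\|f_2\|_{A^{2p}_\om}^p\ge\frac12\sqrt{p+1}\,\|f\|_{A^p_\om}^p$.

\end{document}
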